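\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bv}{{\mathbf v}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Refined moduli map via elliptic coordinates]
{Refined moduli map on a nonsingular intersection of two quadrics via
elliptic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
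A question of Griffiths and Harris asks if a submanifold of codimension two
in projective space can be recovered from the moduli of its second
fundamental forms. For nonsingular intersections of two quadrics of
dimension $n>4$, Jeong showed that the answer is negative, and that it
becomes positive once the moduli map is refined by the kernel of its
derivative. We give a short proof of the latter theorem, using elliptic
coordinates and one dimension count. The proof yields a stronger, pointwise
statement. Given two such varieties $X$ and $X'$, if a point $x\in X$ lies
outside a certain subvariety of dimension at most four and has the same
refined moduli as a point $x'\in X'$, then $(X,x)$ and $(X',x')$ are
projectively equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\BP^{n+2}$ be a complex submanifold of dimension $n$. Its
second fundamental form $II_{X,x}$ at a point $x$ is a linear system spanned
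by two quadrics on the tangent space $T_x(X)$. Wherever this system is a
nonsingular pencil, it has a class $\mu^X(x)$ in the moduli space
$\sM_n^{\rm PQ}$ of nonsingular pencils of quadrics in $n$ variables. The
following question about the map $\mu^X$ goes back to Griffiths and Harris
\cite[p.~451]{GH}.

\begin{question}\label{q.GH}
If a biholomorphic map $f:M\to M'$ between $n$-dimensional submanifolds of
$\BP^{n+2}$ satisfies $\mu^{M'}\circ f=\mu^M$, must it be the restriction of
a projective automorphism?
\end{question}

Suppose that $M$ and $M'$ are open subsets of nonsingular intersections of
two quadrics. For $n>3$, the extension theorem of Hwang and Mok \cite{HM}
gives a positive answer under the stronger assumption that $\rd f$ itself
matches the base loci of the second fundamental forms. Jeong \cite{Je}
showed that the answer to Question \ref{q.GH} as it stands is negative, and
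found a pointwise invariant that repairs it. At a point $x$ of the regular
locus $X^{\rm reg}$ (Definition \ref{d.regular}), the kernel $\sP_x$ of
$\rd_x\mu^X$ has dimension three. The \emph{refined moduli map}
$\widetilde\mu^X$ records the isomorphism class of the pair
$(II_{X,x},\sP_x)$. The main result of \cite{Je}, Theorem 1.4 there, is the
following.

\begin{theorem}[Jeong]\label{t.main}
Assume $n>4$, and let $X,X'\subset\BP^{n+2}$ be $n$-dimensional nonsingular
intersections of two quadrics. Let $M\subset X^{\rm reg}$ and
$M'\subset(X')^{\rm reg}$ be connected Euclidean open sets. Then every
biholomorphic map $f:M\to M'$ with
$\widetilde\mu^{X'}\circ f=\widetilde\mu^X|_M$ is the restriction of a
projective automorphism of $\BP^{n+2}$.
\end{theorem}

The purpose of this article is to give a short proof of Theorem
\ref{t.main}. We deduce it from a statement about single points, in which no
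map $f$ appears.

\begin{theorem}\label{t.point}
For $X$ and $X'$ as above, there is a Zariski closed subset $Z\subset X$ of
dimension at most four with the following property. If
$x\in X^{\rm reg}\setminus Z$ and $x'\in(X')^{\rm reg}$ satisfy
$\widetilde\mu^X(x)=\widetilde\mu^{X'}(x')$, then some projective
automorphism of $\BP^{n+2}$ carries $X$ onto $X'$ and $x$ to $x'$.
\end{theorem}

The idea is as follows. In the pencil of quadrics containing $X$, exactly
$n$ members are degenerate on $T_x(X)$, and they determine $x$ up to the
signs of its coordinates. If $\widetilde\mu^X(x)=\widetilde\mu^{X'}(x')$,
then the pencils of $X$ and $X'$ can be identified so that their
discriminants agree on these $n$ members. When the two discriminants are
equal, $(X,x)$ and $(X',x')$ are equivalent. When they are not, their
difference has finitely many zeros, so the identification of the pencils
leaves finitely many choices for $x$. This identification depends on four
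parameters, which gives the bound on $\dim Z$.

Several ingredients are due to Jeong, and we prove each of them afresh. The
formulas of Section \ref{s.fibers} are equivalent to ones in
\cite[Proposition 3.9, Lemmas 5.6--5.8]{Je}, where they are obtained by row
reduction of a determinant, an induction on $n$ and summation identities.
Here they are read off from one rational function. This is Jacobi's device
of elliptic coordinates; see \cite[\S\S2--3]{KKM} for an account, and
\cite{Hi} for separation of variables on an intersection of two quadrics.
The equality of the numbers $\tau_i$ in Proposition \ref{p.key} is a form of
\cite[Proposition 4.9]{Je}. Relation \eqref{e.values} and the idea of
comparing $n$ with the four parameters of a basis of the pencil occur in the
proof of \cite[Theorem 6.16]{Je}.

What shortens the rest of the argument is to apply the count to the
\emph{difference} of the two discriminants. We then do not need the moduli
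of poised subspaces \cite[Section 4]{Je}, the generic injectivity of
$\rd\widetilde\mu^X$ \cite[Theorem 6.15]{Je}, or the patching of data from
several points of $X$. The count also identifies the map $f$ itself, whereas
the proof written in \cite{Je} ends with the isomorphism of $X$ and $X'$.

\begin{notation}
We fix $n>4$ and a complex vector space $V$ of dimension $n+3$, and $\BP V$
is the space of lines in $V$. The index $i$ runs from $1$ to $n$, and $j$
from $1$ to $n+3$. A dot denotes the derivative in $t$. Primes are reserved
for objects attached to $X'$.
\end{notation}

\section{Preliminaries}

We recall the definitions, together with the classical facts on pencils that
we take from \cite{Re} and \cite{AL}.

A \emph{pencil of quadrics} on a vector space of dimension $m$ is a
two-dimensional space $L$ of quadratic forms. Its \emph{discriminant} is the
binary form $\det:L\to\C$ of degree $m$, which is well defined up to a
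nonzero factor. The pencil is \emph{nonsingular} if the discriminant has
exactly $m$ distinct zeros in $\BP L$. In that case, for any basis
$(\varphi_1,\varphi_2)$ of $L$ with $\varphi_2$ nondegenerate, there are
linear coordinates in which
\begin{equation}\label{e.diag}
\varphi_1=\lambda_1z_1^2+\dots+\lambda_mz_m^2,\qquad
\varphi_2=z_1^2+\dots+z_m^2,
\end{equation}
with $\lambda_1,\dots,\lambda_m$ distinct. The coordinate axes are the
kernels of the degenerate members of $L$, so they do not depend on the
basis. The quadratic forms vanishing on an $n$-dimensional nonsingular
intersection of two quadrics $X\subset\BP V$ make up a nonsingular pencil
\cite[Proposition 2.1]{Re}. From now on $X$ and $X'$ are two such varieties,
with pencils $L$ and $L'$.

The zeros of the discriminant identify $\sM_n^{\rm PQ}$ with the moduli
space of sets of $n$ distinct points of $\BP^1$ \cite[Theorem 4.2]{AL}. In
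other words,
\begin{equation}\label{e.moduli}
\sM_n^{\rm PQ}\cong M_{0,n}/\mathfrak S_n,
\end{equation}
where $M_{0,n}$ is the quotient by ${\rm PGL}_2$ of the space of ordered
$n$-tuples of distinct points. Moving the first three points to
$0,1,\infty$ shows that this space of $n$-tuples is the product
${\rm PGL}_2\times M_{0,n}$.

\begin{notation}
For $x=[\bx]\in X$, let $x^\perp\subset V$ be the space of vectors
orthogonal to $\bx$ for all forms in $L$. The choice of $\bx$ identifies
$T_x(X)$ with $x^\perp/\C\bx$. Each form in $L$ induces a form on this
quotient, denoted by the same letter, and the induced forms make up
$II_{X,x}$. Rescaling $\bx$ multiplies all these forms on $T_x(X)$ by one
constant. We write $\Delta_x\subset\BP L$ for the set of members that are
degenerate on $T_x(X)$.
\end{notation}

\begin{definition}\label{d.regular}
The \emph{regular locus} $X^{\rm reg}$ consists of the points $x\in X$ such
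that
\begin{itemize}
\item[(i)] in coordinates \eqref{e.diag} for $L$, no coordinate of $x$
vanishes;
\item[(ii)] $II_{X,x}$ is a nonsingular pencil, so that $L\to II_{X,x}$ is
an isomorphism and $\Delta_x$ has $n$ points;
\item[(iii)] no automorphism of $\BP L$ other than the identity preserves
$\Delta_x$.
\end{itemize}
\end{definition}

Under \eqref{e.moduli}, $\mu^X(x)$ is the class of $\Delta_x$, and (iii)
says that the points of $M_{0,n}$ above it have trivial stabilizer in
$\mathfrak S_n$. In particular, $X^{\rm reg}$ is Zariski open. Definition
5.1 of \cite{Je} imposes a fourth, auxiliary condition. Omitting it only
enlarges $X^{\rm reg}$, and so only strengthens Theorem \ref{t.main}.

\begin{definition}\label{d.refined}
For $x\in X^{\rm reg}$, put $\sP_x=\Ker(\rd_x\mu^X)$, and let
$\widetilde\mu^X(x)$ be the isomorphism class of $(II_{X,x},\sP_x)$. Thus
$\widetilde\mu^X(x)=\widetilde\mu^{X'}(x')$ means that there is a linear
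isomorphism $T:T_x(X)\to T_{x'}(X')$ with
\[
T^*II_{X',x'}=II_{X,x}\quad\text{and}\quad T(\sP_x)=\sP_{x'}.
\]
\end{definition}

The following lemma is well known.

\begin{lemma}\label{l.finite}
Only finitely many projective automorphisms of $\BP V$ carry $X$ onto $X'$.
\end{lemma}

\begin{proof}
We may assume $X'=X$. Such an automorphism permutes the $n+3$ degenerate
members of $\BP L$. If it fixes each of them, then it acts trivially on
$\BP L$, so it has a linear lift preserving every form in $L$. In
coordinates \eqref{e.diag}, this lift preserves each axis and the form
$\sum z_j^2$. Hence it is diagonal with entries $\pm1$.
\end{proof}

\section{Elliptic coordinates and fibers of the moduli map}\label{s.fibers}

In this section we describe $II_{X,x}$ and $\sP_x$ in one basis of
$T_x(X)$.

\begin{assumption}\label{ass}
Let $x\in X^{\rm reg}$, and let $(\varphi_1,\varphi_2)$ be a basis of $L$
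such that $\varphi_2$ is nondegenerate both on $V$ and on $T_x(X)$. This
excludes only finitely many points $[\varphi_2]\in\BP L$. Take coordinates
\eqref{e.diag} on $V$, let $\langle\ ,\ \rangle$ be the bilinear form of
$\varphi_2$, and put
\[
\Lambda={\rm diag}(\lambda_1,\dots,\lambda_{n+3}),\qquad
\psi_t=t\varphi_2-\varphi_1 .
\]
Then $\Delta_x=\{[\psi_{\alpha_1}],\dots,[\psi_{\alpha_n}]\}$ for distinct
numbers $\alpha_i\in\C$. Put
\[
F(t)=\prod_j(t-\lambda_j),\qquad D(t)=\prod_i(t-\alpha_i).
\]
\end{assumption}

\begin{lemma}\label{l.elliptic}
Under Assumption \ref{ass}, we have $\alpha_i\ne\lambda_j$ for all $i,j$,
and $x$ has a representative $\bx=(x_1,\dots,x_{n+3})$ with
\begin{equation}\label{e.elliptic}
\sum_j\frac{x_j^2}{t-\lambda_j}=\frac{D(t)}{F(t)},
\qquad\text{or equivalently}\qquad
x_j^2=\frac{D(\lambda_j)}{\dot F(\lambda_j)}\ \text{ for all }j.
\end{equation}
The vectors $\bv_i=(\alpha_i-\Lambda)^{-1}\bx$ lie in $x^\perp$ and give a
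basis of $T_x(X)$, in which
\begin{equation}\label{e.II}
\psi_t\Big(\sum_i y_i\bv_i\Big)
=-\sum_i(t-\alpha_i)\,\frac{\dot D(\alpha_i)}{F(\alpha_i)}\,y_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Start with any representative $\bx$. As $t\to\infty$,
\begin{equation}\label{e.infinity}
R(t):=\sum_j\frac{x_j^2}{t-\lambda_j}
=\frac{\varphi_2(\bx)}{t}+\frac{\varphi_1(\bx)}{t^2}+O(t^{-3}).
\end{equation}
Since $x\in X$, the nonzero polynomial $FR$ has degree at most $n$.

Let $\bv\in x^\perp\setminus\C\bx$ represent a vector in the kernel of
$\psi_{\alpha_i}$ on $T_x(X)$. Then $(\alpha_i-\Lambda)\bv$ is orthogonal to
$x^\perp$ for $\langle\ ,\ \rangle$. So it lies in the span of $\bx$ and
$\Lambda\bx$, and can be written as $a\bx+b(\alpha_i-\Lambda)\bx$. Replacing
$\bv$ by $\bv-b\bx$, we get
\[
(\alpha_i-\Lambda)\bv=a\bx .
\]
If $a=0$, then $\bv$ spans a coordinate axis, and $\langle\bx,\bv\rangle=0$
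contradicts condition (i). Hence all coordinates of $a\bx$ are nonzero. It
follows that $\alpha_i\neq\lambda_j$ for all $j$, that $\bv=a\bv_i$, and
that $R(\alpha_i)=\langle\bx,\bv_i\rangle=0$. Therefore $FR$ is a constant
multiple of $D$, and rescaling $\bx$ gives $R=D/F$. The two forms of
\eqref{e.elliptic} are equivalent by partial fractions.

We have seen that the $\bv_i$ span the kernels of the degenerate members of
$II_{X,x}$. By the normal form \eqref{e.diag} for this pencil, they are a
basis in which $\psi_t=\sum_i(t-\alpha_i)\varphi_2(\bv_i)y_i^2$. Finally,
\[
\varphi_2(\bv_i)=\sum_j\frac{x_j^2}{(\alpha_i-\lambda_j)^2}
=-\dot R(\alpha_i)=-\frac{\dot D(\alpha_i)}{F(\alpha_i)}. \qedhere
\]
\end{proof}

\begin{lemma}\label{l.kernel}
In the basis of Lemma \ref{l.elliptic},
\[
\sP_x=\Big\{\sum_i p(\alpha_i)\bv_i\ \Big|\ p\in\C[t],\ \deg p\le2\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha_1,\dots,\alpha_n)$ vary near its given value. Define
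$\bx(\alpha)$ by \eqref{e.elliptic}, continuing the nonzero square roots
$x_j$ holomorphically. Since $D/F=O(t^{-3})$, the expansion
\eqref{e.infinity} shows that $[\bx(\alpha)]\in X$. Logarithmic
differentiation of $x_j^2=D(\lambda_j)/\dot F(\lambda_j)$ gives
\[
\frac{\partial x_j}{\partial\alpha_i}=\frac{x_j}{2(\alpha_i-\lambda_j)},
\qquad\text{that is,}\qquad
\frac{\partial\bx}{\partial\alpha_i}=\frac12\,\bv_i .
\]
So the $\alpha_i$ are local coordinates on $X$ at $x$. Assumption \ref{ass}
still holds at every nearby point $y=[\bx(\alpha)]$, and Lemma
\ref{l.elliptic} at $y$ shows that
$\Delta_y=\{[\psi_{\alpha_1}],\dots,[\psi_{\alpha_n}]\}$. In these
coordinates, therefore, $\mu^X$ sends $\alpha$ to its class in
$M_{0,n}/\mathfrak S_n$.

By condition (iii), the quotient map $M_{0,n}\to M_{0,n}/\mathfrak S_n$ is a
local isomorphism at the class of $\alpha$. Hence $\sP_x$ is the tangent
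space to the ${\rm PGL}_2$-orbit of $\alpha$. The Lie algebra of
${\rm PGL}_2$ acts on $\BP^1$ by the vector fields
$p(t)\,\partial/\partial t$ with $\deg p\le2$. So this tangent space
consists of the vectors $\sum_ip(\alpha_i)\,\partial/\partial\alpha_i$.
\end{proof}

\section{Rigidity of the refined moduli map}

Fix discriminants $\delta:L\to\C$ and $\delta':L'\to\C$. They are binary
forms of degree $n+3$. Let $G\cong{\rm GL}_2$ be the four-dimensional
variety of linear isomorphisms $L\to L'$.

\begin{proposition}\label{p.key}
Let $x\in X^{\rm reg}$ and $x'\in(X')^{\rm reg}$ satisfy
$\widetilde\mu^X(x)=\widetilde\mu^{X'}(x')$. Then at least one of the
following holds.
\begin{itemize}
\item[(a)] Some projective automorphism of $\BP V$ carries $X$ onto $X'$ and
$x$ to $x'$.
\item[(b)] For some $g\in G$, the binary form $\delta'\circ g-\delta$ is
nonzero and vanishes on $\Delta_x$.
\end{itemize}
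\end{proposition}

\begin{proof}
Let $T$ be as in Definition \ref{d.refined}. It identifies $II_{X,x}$ with
$II_{X',x'}$, and hence $L$ with $L'$ up to a scalar. Choose corresponding
bases $(\varphi_1,\varphi_2)$ and $(\varphi_1',\varphi_2')$, general enough
that Assumption \ref{ass} holds at both $x$ and $x'$. Represent the two
points as in Lemma \ref{l.elliptic}. After multiplying $T$ by a constant, we
have
\begin{equation}\label{e.T}
\psi_t'\circ T=\psi_t\quad\text{on }T_x(X)\text{ for all }t.
\end{equation}
Thus $D'=D$, and we number the roots so that $\alpha_i'=\alpha_i$. Since $T$
sends the kernel of $\psi_{\alpha_i}$ to that of $\psi'_{\alpha_i}$, we have
$T\bv_i=\tau_i\bv_i'$ with $\tau_i\ne0$.

We claim that all $\tau_i$ are equal. By Lemma \ref{l.kernel}, the vector
$\sum_i\bv_i$ lies in $\sP_x$. Its image lies in $\sP_{x'}$, so
$\tau_i=h(\alpha_i)$ for a nonzero polynomial $h$ of degree $d\le2$. Suppose
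$d>0$. Then $\sum_i\alpha_i^{3-d}\bv_i$ also lies in $\sP_x$. Applying $T$,
we find that the cubic $t^{3-d}h(t)$ agrees with a polynomial of degree at
most two at the $n>3$ points $\alpha_i$, which is impossible. So $h$ is a
constant $\tau$.

Substituting \eqref{e.II} into both sides of \eqref{e.T} now gives
\begin{equation}\label{e.values}
F'(\alpha_i)=\tau^2F(\alpha_i)\quad\text{for all }i.
\end{equation}

Suppose first that $F'=\tau^2F$. Both $F$ and $F'$ are monic, so $F'=F$, and
we may number the coordinates so that $\lambda_j'=\lambda_j$. By
\eqref{e.elliptic}, $x_j'=\epsilon_jx_j$ with $\epsilon_j=\pm1$. The linear
map given in the two coordinate systems by $z_j'=\epsilon_jz_j$ carries $X$
onto $X'$ and $x$ to $x'$. This is (a).

Suppose next that $F'\ne\tau^2F$. We have $\delta(\psi_t)=cF(t)$ and
$\delta'(\psi_t')=c'F'(t)$ for nonzero constants $c,c'$. Choose $\kappa$
with $\kappa^{n+3}c'=c\tau^{-2}$, and define $g\in G$ by
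$g(\varphi_k)=\kappa\varphi_k'$ for $k=1,2$. Then
\[
(\delta'\circ g-\delta)(\psi_t)=c\,\big(\tau^{-2}F'(t)-F(t)\big).
\]
This polynomial is nonzero, and by \eqref{e.values} it vanishes at every
$\alpha_i$. This is (b).
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{t.point}]
Consider the set
\[
I=\{(g,x)\in G\times X^{\rm reg}\mid
\delta'\circ g-\delta\text{ is nonzero and vanishes on }\Delta_x\}.
\]
It is locally closed in the Zariski topology, because vanishing on
$\Delta_x$ means divisibility by the discriminant of $II_{X,x}$.

The projection $I\to G$ has finite fibers. Indeed, a nonzero binary form has
finitely many zeros in $\BP L$, so each $g$ allows only finitely many sets
$\Delta_x$. For a given set $\Delta$, a single basis of $L$ satisfies
Assumption \ref{ass} at all regular points $x$ with $\Delta_x=\Delta$, and
\eqref{e.elliptic} determines these points up to the signs of their
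coordinates.

Hence $\dim I\le\dim G=4$. Let $Z$ be the Zariski closure of the image of
$I$ in $X$, so that $\dim Z\le4$. For $x\notin Z$, case (b) of Proposition
\ref{p.key} cannot occur, and so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Gamma$ be the set of projective automorphisms carrying $X$ onto $X'$.
It is finite by Lemma \ref{l.finite}. Theorem \ref{t.point}, applied to the
pairs $(x,f(x))$, gives
\[
M=(M\cap Z)\ \cup\ \bigcup_{A\in\Gamma}\{x\in M\mid f(x)=A(x)\}.
\]
This expresses the connected complex manifold $M$ as a finite union of
closed analytic subsets. Proper analytic subsets of $M$ are nowhere dense,
so one of these subsets is all of $M$. It is not $M\cap Z$, because
$\dim Z\le4<n$. Therefore $f=A|_M$ for some $A\in\Gamma$.
\end{proof}

\end{document}
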